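\documentclass{amsart}

\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cantor}{2^{\omega}}
\newcommand{\baire}{\omega^{\omega}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\WL}{\mathsf{WL}}
\newcommand{\SNE}{\mathsf{SNE}}
\newcommand{\SME}{\mathsf{SME}}
\newcommand{\DOM}{\mathsf{DOM}}
\newcommand{\ov}[1]{\I\text{-}#1}
\newcommand{\leT}{\le_{\mathrm{T}}}
\newcommand{\upto}{{\upharpoonright}}
\newcommand{\cat}{{}^{\smallfrown}}

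\title{Domination, engulfing and listing over arbitrary Turing ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The weakly listing, strongly null engulfing, strongly meagre engulfing and dominating oracles are known to form a strict hierarchy over every countable ideal closed under hyperarithmetic reducibility. We give a necessary and sufficient condition for each of the three separations over an arbitrary countable Turing ideal, and show that exactly four of the eight conceivable patterns of separation occur. In particular, an ideal need not contain the transfinite jumps of its elements for all three separations to hold; it is enough that it diagonalises against them. We also show that none of the separations is equivalent to a closure property, or to a Borel property, of the ideal.
\end{abstract}

\maketitle

\section{Introduction}

A function that dominates all computable functions can list them \cite{Jockusch}: it serves as a time limit for running programs. From such a list we can compute a null set containing all Schnorr null sets, and a meagre set containing all effectively meagre sets (see \cite{Rupprecht,GKT}). In set theory, by contrast, a dominating real need not provide either kind of set. To locate the boundary between the two behaviours, one replaces the computable functions by a countable Turing ideal~$\I$.

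Write $\I[x]$ for the Turing ideal generated by $\I$ and~$x$. We consider four classes of oracles~$x$.
\begin{itemize}
\item $\ov{\WL}$: the ideal $\I[x]$ contains a \emph{weak list} of $\I$, a sequence of functions in which every function in $\I$ appears.
\item $\ov{\SNE}$: some null set with a name in $\I[x]$ contains all null sets with names in~$\I$.
\item $\ov{\SME}$: some meagre set with a name in $\I[x]$ contains all meagre sets with names in~$\I$.
\item $\ov{\DOM}$: some function in $\I[x]$ dominates $\I$, that is, dominates each function in~$\I$.
\end{itemize}
We work in Cantor space, with names as in \cite{GKT,GO}: null sets are named by Schnorr tests, and meagre sets by sequences of trees. For every $\I$ we have (see \cite{GKT,MOS})
\begin{equation}\label{eq:chain}
\ov{\WL}\subseteq\ov{\SNE}\subseteq\ov{\SME}\subseteq\ov{\DOM}.
\end{equation}

The main theorem of Greenberg and Osso \cite{GO} says that the last two inclusions are strict when $\I$ is closed under hyperarithmetic reducibility. Miller, Osso and Scott \cite{MOS} proved the same for the first inclusion. They also showed that the four classes coincide over the ideal generated by $\{\emptyset^{(\beta)}:\beta<\alpha\}$, for any computable~$\alpha$, and raised the question of which conditions on $\I$ are sufficient, and perhaps necessary, for separation. (A parallel question about escaping functions and Cohen reals, which we do not address, is \cite[Question 8.1]{BGPT}.)

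We dispense with the closure assumption. To state the result we put the first three classes into a common form.

\begin{definition}\label{def:cover}
Let $\CC$ be one of $\WL$, $\SNE$ and $\SME$, and let $\CC^+$ be the class following it in~\eqref{eq:chain}.
\begin{itemize}
\item For $\CC=\WL$ let $b(n)=1$, and for $\CC=\SNE$ let $b(n)=2^n$. A set $A\subseteq\omega\times\omega$ is \emph{small} if each section $A(n)=\{k:(n,k)\in A\}$ has at most $b(n)$ elements. The \emph{targets} are the graphs of the functions in~$\I$.
\item For $\CC=\SME$, a set $A\subseteq 2^{<\omega}$ is \emph{small} if it is a nowhere dense tree: it is closed under initial segments, and every string has an extension outside~$A$. The \emph{targets} are the nowhere dense trees in~$\I$.
\end{itemize}
A \emph{$\CC$-cover} is a family of small sets such that every target is a subset of one of them.
\end{definition}

An oracle $x$ is in $\ov{\CC}$ exactly when $\I[x]$ contains a $\CC$-cover, suitably presented (Lemma~\ref{lem:covers}). The issue is thus whether rates of growth can be converted into covers. We write $g\le g'$ for the pointwise ordering, and call $\D\subseteq\baire$ \emph{directed} if it is upward directed under this ordering.

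\begin{definition}\label{def:operator}
A \emph{$Y$-operator} assigns a set $\Gamma_j(g)$ to each $j<\omega$ and $g\in\baire$, so that:
\begin{itemize}
\item if $g\le g'$ then $\Gamma_j(g)\subseteq\Gamma_j(g')$; and
\item the relation ``$a\in\Gamma_j(g)$'' is $\Pi^0_1(Y)$.
\end{itemize}
For an ideal $\J$, a \emph{$\J$-operator} is a $Y$-operator for some $Y\in\J$. The operator \emph{gives a $\CC$-cover along $\D$} if $\{\Gamma_j(g): j<\omega,\ g\in\D\}$ is a $\CC$-cover.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\I$ be any countable Turing ideal, and let $\CC\in\{\WL,\SNE,\SME\}$. The following are equivalent:
\begin{enumerate}
\item $\ov{\CC}\subsetneq\ov{\CC^+}$.
\item $\ov{\CC}\subsetneq\ov{\DOM}$.
\item There is a directed $\D\supseteq\I$ along which no $\I$-operator gives a $\CC$-cover.
\end{enumerate}
Hence an equality in \eqref{eq:chain} implies all the equalities to its right. Each of the four patterns that this allows occurs for some~$\I$.
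\end{theorem}

In particular, over every ideal, the separation that \cite{GO} obtains by Laver forcing implies the one obtained there by iterating Cohen and Hechler forcing, and that in turn implies the separation of~\cite{MOS}.

The two extreme choices of $\D$ turn (3) into concrete conditions. Taking $\D=\baire$ leads to the following.

\begin{theorem}\label{thm:hyp}
Let $\I$ be a countable Turing ideal, and let $\HH=\bigcup_{X\in\I}\Delta^1_1(X)$ be its hyperarithmetic closure.
\begin{enumerate}
\item If $\HH\cap\ov{\WL}=\emptyset$ then $\ov{\WL}\subsetneq\ov{\SNE}$.
\item If $\HH\cap\ov{\SNE}=\emptyset$ then $\ov{\SNE}\subsetneq\ov{\SME}$.
\item If for every $Z\in\HH$, some function in $\I$ is diagonally noncomputable (DNC) relative to $Z$, then $\ov{\SME}\subsetneq\ov{\DOM}$.
\end{enumerate}
In each case the separation has a witness that computes a function dominating~$\HH$. The hypotheses of (1) and (2) are necessary for the existence of such a witness. So is the hypothesis of (3), when $\I$ is a jump ideal.
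\end{theorem}

The separation theorems of \cite{GO,MOS} are the case $\I=\HH$. The hypothesis of (3), which gives all three separations, is far weaker. It holds for the ideal generated by the columns of a sufficiently random real, which does not even contain~$\emptyset'$.

Taking $\D=\I$ gives explicit equivalences for another family of ideals. Say that an ideal $\K$ is \emph{singleton-generated} if it is generated by a real $X$ together with the paths of an $X$-computable sequence of subtrees of $\omega^{<\omega}$, each of which has exactly one path. Examples are the principal ideals, and the ideals generated by $\{X^{(\beta)}:\beta<\alpha\}$ for $0<\alpha<\omega_1^X$. A \emph{trace} of a function $h$ is a sequence $(F_n)$ of finite sets, given by canonical indices, with $h(n)\in F_n$ and $|F_n|\le 2^n$ for all~$n$.

\begin{theorem}\label{thm:tame}
Suppose that $\I$ is countable, that $\K\subseteq\I$ is singleton-generated, and that every function in $\I$ is dominated by a function in~$\K$.
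\begin{enumerate}
\item $\ov{\WL}\subsetneq\ov{\SNE}$ if and only if for all $X\in\I$, some $h\in\I$ is not in $\K[X]$.
\item $\ov{\SNE}\subsetneq\ov{\SME}$ if and only if for all $X\in\I$, some $h\in\I$ has no trace in $\K[X]$.
\item $\ov{\SME}\subsetneq\ov{\DOM}$ if and only if for all $X\in\I$, some $h\in\I$ is eventually different from every function in $\K[X]$.
\end{enumerate}
\end{theorem}

This yields, for example, an ideal below $\emptyset''$ over which all four classes are distinct.

One would like to replace condition (3) of Theorem~\ref{thm:main}, which quantifies over families outside $\I$, by a \emph{closure property}: a conjunction of statements of the form $(\forall X\in\I)(\exists Y\in\I)\,R(X,Y)$. This cannot be done, even if the relations $R$ are arbitrary.

\begin{theorem}\label{thm:no}
Fix one of the inclusions in \eqref{eq:chain}. Its strictness is not equivalent to any closure property of~$\I$. Nor is it equivalent, even for jump ideals, to a Borel property of a sequence generating~$\I$.
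\end{theorem}

We do not know whether the restriction to jump ideals can be removed from the last sentence of Theorem~\ref{thm:hyp}.

\medskip

Section~\ref{sec:covers} translates the classes into covers. In Section~\ref{sec:forcing} we abstract the forcing with bad sets used in \cite{GO}, and prove the equivalence of (2) and (3) in Theorem~\ref{thm:main}. In Section~\ref{sec:lift} we force below a given dominating function, where compactness is available, to prove the equivalence of (1) and~(2). Section~\ref{sec:collapse} gives two sufficient conditions for collapse. Theorem~\ref{thm:hyp} is proved in Section~\ref{sec:hyp}. Section~\ref{sec:tame} contains the proofs of Theorems~\ref{thm:tame} and~\ref{thm:no}, and examples of the four patterns.

\section{Covers}\label{sec:covers}

Throughout, $\I$ is a countable Turing ideal, and targets and covers always refer to~$\I$. We identify countable objects with their codes. Note that if $f$ dominates $g$ then $g\le f+c$ for some constant~$c$.

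\begin{notation}
A binary string $s$ \emph{occurs at $n$} in a finite or infinite binary sequence $\rho$ if $n\le|\rho|$ and $(\rho\upto n)\cat s\preceq\rho$. For $u\colon\omega\to 2^{<\omega}$ and $m<\omega$ let
\[
N_{u,m}=\{\rho\in 2^{<\omega} : \text{there is no $n\ge m$ such that $u(n)$ occurs at $n$ in $\rho$}\},
\]
and let $N_u=N_{u,0}$. These are nowhere dense trees, uniformly computable from~$u$.
\end{notation}

Conversely, if $A$ is a nowhere dense tree, then from an enumeration of its complement we can compute some $u$ with nonempty values such that $A\subseteq N_u$. To find $u(n)$, go through the strings $\rho$ of length $n$ in turn, each time extending the current candidate $s$ so that $\rho\cat s\notin A$. We call such a $u$ an \emph{exit function} for~$A$.

The \emph{name} of a small set $A\subseteq\omega\times\omega$ is the sequence of canonical indices of its sections. The name of a tree is its characteristic function.

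For the null ideal we use Bartoszy\'nski's theorem \cite{Bart} in its effective form \cite{GKT}: $x\in\ov{\SNE}$ if and only if $\I[x]$ contains a sequence $(F_n)$ of finite sets with $|F_n|\le 2^n$, such that for every $h\in\I$, $h(n)\in F_n$ for almost all~$n$. For the meagre ideal we use a standard category argument; compare~\cite{Fremlin}.

\begin{lemma}\label{lem:covers}
An oracle $x$ is in $\ov{\CC}$ if and only if $\I[x]$ contains a sequence of names of sets forming a $\CC$-cover.
\end{lemma}

\begin{proof}
For $\WL$ this is immediate.

Consider $\SNE$. If $(F_n)$ is as above, then its finite variants that respect the bound $2^n$ form a cover. Conversely, let $(A_j)$ be a cover, and let $E_n=\bigcup_{j\le n}A_j(n)$, so $|E_n|\le 4^n$. View $E_n$ as a set of pairs, and let $F_{2n}$ and $F_{2n+1}$ be its two projections. Then $|F_m|\le 2^m$. If $h\in\I$ then $(h(2n),h(2n+1))\in E_n$ for almost all $n$, so $h(m)\in F_m$ for almost all~$m$.

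Consider $\SME$. If $(A_j)$ is a cover, then $\bigcup_j[A_j]$ is meagre and contains every meagre set named in~$\I$. Conversely, suppose that $(T_i)\in\I[x]$ is a sequence of nowhere dense trees such that $\bigcup_i[T_i]$ contains every meagre set named in~$\I$. Let $\sigma*\rho$ be the result of overwriting the initial bits of $\rho$ by those of $\sigma$, without changing the length of~$\rho$. The sets
\[
A_{i,\sigma}=\{\rho:\sigma*\rho\in T_i\}
\]
are nowhere dense trees; we show that they form a cover.

Let $N$ be a target, with exit function $u\in\I$. Let $n_0=0$ and $n_{k+1}=n_k+|u(n_k)|$. Let $M$ be the set of $y\in\cantor$ such that for all $k$, $u(n_k)$ does not occur at $n_k$ in~$y$. Then $M$ is nonempty, closed, nowhere dense and named in $\I$, and every string in $N$ has an extension in~$M$. By the Baire category theorem in $M$, there are $i$ and $\sigma$ with $\emptyset\ne M\cap[\sigma]\subseteq[T_i]$. We may assume that $|\sigma|=n_k$ for some~$k$. Then $\sigma*y\in M\cap[\sigma]$ for all $y\in M$, and so $N\subseteq A_{i,\sigma}$.
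\end{proof}

In the presence of a bound, negative information is as good as a name.

\begin{lemma}\label{lem:trim}
\leavevmode
\begin{enumerate}
\item Let $A\subseteq\omega\times\omega$ be small. From $g\in\baire$ and an enumeration of the complement of $A$, we can uniformly compute the name of a small set containing all $(n,k)\in A$ with $k\le g(n)$.
\item Suppose that $x\in\ov{\DOM}$, and that some $\CC$-cover $(A_j)$ is uniformly co-c.e.\ relative to an element of $\I[x]$. Then $x\in\ov{\CC}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Given $n$, wait until all but at most $b(n)$ of the numbers $k\le g(n)$ have been seen to lie outside $A(n)$, and output the remaining ones.

(2): For $\WL$ and $\SNE$, apply (1) to each $A_j$ and each $f+c$, where $f\in\I[x]$ dominates~$\I$. For $\SME$, compute exit functions $u_j$ for the trees $A_j$ and take the trees $N_{u_j}$. In both cases Lemma~\ref{lem:covers} applies.
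\end{proof}

\section{Forcing with positive trees}\label{sec:forcing}

Following Kumabe's method, Greenberg and Osso attach to a Hechler condition a set of bad strings. The bad set is coded in the ideal, although a Hechler tree avoiding it may exist only outside the ideal. This is the only feature that we need to retain.

For a tree $Q$, let $Q\upto\tau$ be the set of strings in $Q$ comparable with~$\tau$.

\begin{definition}
A \emph{base} is a nonempty family $\QQ$ of nonempty subtrees of $\omega^{<\omega}$ without leaves, such that $Q\upto\tau\in\QQ$ whenever $\tau\in Q\in\QQ$. A tree is \emph{positive} if it contains some $Q\in\QQ$.
\end{definition}

There is no restriction on the complexity of the trees in~$\QQ$. Fix a base $\QQ$ and a countable Turing ideal $\J\supseteq\I$. We force with the positive trees in $\J$, ordered by inclusion.

\begin{lemma}\label{lem:generic}
There is some $G\in\baire$ with the following properties.
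\begin{enumerate}
\item Every tree in $\J$ that has $G$ as a path is positive.
\item If $(R_n)\in\J$ is a sequence of trees and $G\notin\bigcup_n[R_n]$, then there is a tree $P\in\J$ such that $G\in[P]$ and no $P\cap R_n$ is positive.
\item If $(R_n)\in\J$ is a sequence of trees, and for each $Q\in\QQ$ some $Q\cap R_n$ is positive, then $G\in\bigcup_n[R_n]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We build a decreasing sequence of positive trees in $\J$, starting from $\omega^{<\omega}$. Each step attends to one of the following countably many tasks. Let $P$ be the current tree, and let $Q\subseteq P$ be in~$\QQ$.
\begin{itemize}
\item For $m<\omega$: pass to $P\upto\tau$ for some $\tau\in Q$ of length~$m$.
\item For a tree $R\in\J$ that is not positive: pass to $P\upto\tau$ for some $\tau\in Q\setminus R$.
\item For a sequence of trees $(R_n)\in\J$: if some $P\cap R_n$ is positive, pass to it; otherwise keep~$P$.
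\end{itemize}
By the tasks of the first kind, the trees have a unique common path~$G$. The other tasks ensure (1) and (2). If (3) failed, then the tree $P$ given by (2) would contain some $Q\in\QQ$ by (1), and so some $P\cap R_n$ would be positive.
\end{proof}

We call such a $G$ \emph{generic for $\QQ$ over~$\J$}. A cover computed by a generic can be read off from the base.

\begin{proposition}\label{prop:read}
Let $G$ be generic for $\QQ$ over $\J$, and suppose that $\J[G]$ contains an element of $\ov{\CC}$. Then there are sets $A_j^\tau$, for $j<\omega$ and $\tau\in\omega^{<\omega}$, uniformly computable from an element of $\J$, such that the sets
\[
A_j[Q]=\bigcap_{\tau\in Q}A_j^\tau\qquad(j<\omega,\ Q\in\QQ)
\]
form a $\CC$-cover.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:covers}, there is a functional $\Phi$ with a parameter from $\J$ such that $\Phi(G)$ names a cover $(B_j)$. With a finite oracle $\tau$ we run $\Phi$ for $|\tau|$ steps, so it makes finitely many declarations. For $\WL$ and $\SNE$, a declaration gives a value for some $B_j(n)$; we ignore values with more than $b(n)$ elements. For $\SME$ we only consider declarations of the form $\rho\notin B_j$.

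Let $B_j^\tau$ consist of everything that $\Phi(\tau)$ has not excluded from~$B_j$. Here a pair $(n,k)$ is excluded if a value for $B_j(n)$ that omits $k$ has been declared, and a string is excluded if one of its initial segments has been declared to lie outside~$B_j$. The sets $B_j^\tau$ shrink as $\tau$ grows, and $B_j\subseteq B_j^\tau$ when $\tau\prec G$. In the case of $\SME$ they are trees.

For $\WL$ and $\SNE$, and $r<\omega$, let $R_{j,r}$ be the tree of $\tau$ for which no value of $B_j(r)$ has been declared. For $\SME$, and $r\in 2^{<\omega}$, let $R_{j,r}$ be the tree of $\tau$ for which no extension of $r$ has been declared to lie outside~$B_j$. None of these trees has $G$ as a path. So by Lemma~\ref{lem:generic}(2) there is a tree $P\in\J$ with $G\in[P]$ such that no $P\cap R_{j,r}$ is positive. Let $A_j^\tau=B_j^\tau$ if $\tau\in P$, and $A_j^\tau=\emptyset$ otherwise.

Let $Q\in\QQ$. If $Q\nsubseteq P$ then $A_j[Q]$ is empty. If $Q\subseteq P$, then for each $r$ there is some $\tau\in Q\setminus R_{j,r}$. In either case $A_j[Q]$ is small.

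Let $N$ be a target, and fix $j$ with $N\subseteq B_j$. The tree $\{\tau\in P: N\subseteq B_j^\tau\}$ is in $\J$, since deciding membership only requires checking finitely many declarations against~$N$. It has $G$ as a path, so it contains some $Q\in\QQ$. Then $N\subseteq A_j[Q]$.
\end{proof}

Observe that $Q'\subseteq Q$ implies $A_j[Q]\subseteq A_j[Q']$.

\subsection{Hechler forcing along a directed family}

The first base that we use consists of Hechler conditions.

\begin{proposition}\label{prop:hechler}
Let $\I\subseteq\J\subseteq\D$, where $\J$ is a countable Turing ideal and $\D$ is directed. If no $\J$-operator gives a $\CC$-cover along $\D$, then some function dominating $\J$ is not in $\ov{\CC}$.
\end{proposition}

\begin{proof}
For $\sigma\in\omega^{<\omega}$ and $g\in\baire$, let $Q_{\sigma,g}$ be the tree of all $\tau$ comparable with $\sigma$ such that $\tau(i)\ge g(i)$ whenever $|\sigma|\le i<|\tau|$. The trees $Q_{\sigma,g}$ with $g\in\D$ form a base. Let $G$ be generic for it over~$\J$.

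Given $h\in\J$, let $R_n$ be the tree of $\tau$ with $\tau(i)\ge h(i)$ whenever $n\le i<|\tau|$. For $g\in\D$, choose $g'\in\D$ above both $g$ and $h$; then $Q_{\sigma,g'}\subseteq Q_{\sigma,g}\cap R_{|\sigma|}$. By Lemma~\ref{lem:generic}(3), $G$ dominates~$h$.

Suppose that $G\in\ov{\CC}$. With the sets from Proposition~\ref{prop:read}, define
\[
\Gamma_{\langle j,\sigma\rangle}(g)=\bigcap_{\tau\in Q_{\sigma,g}}A_j^\tau
\]
for all $g\in\baire$. This is a $\J$-operator that gives a cover along $\D$, contrary to assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (2)$\Leftrightarrow$(3)]
Proposition~\ref{prop:hechler} with $\J=\I$ shows that (3) implies (2). Conversely, let $x\in\ov{\DOM}\setminus\ov{\CC}$, and let $f\in\I[x]$ dominate~$\I$. The family $\D=\{g:(\exists c)\ g\le f+c\}$ is directed and contains~$\I$. If an $\I$-operator $\Gamma$ gave a cover along $\D$, then by monotonicity the sets $\Gamma_j(f+c)$ would form a cover. They are uniformly co-c.e.\ relative to an element of $\I[x]$, so this contradicts Lemma~\ref{lem:trim}(2).
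\end{proof}

\section{Forcing below a dominating function}\label{sec:lift}

A dominating function places every function in $\I$, up to a finite change, inside one effectively compact set. We use finite tuples from this set as side conditions. In the first case below the base is a bounded form of localisation forcing (see \cite{BJ}). The use of compactness is in the spirit of A.~Miller's analysis of eventually different forcing~\cite{Miller}.

\begin{proposition}\label{prop:lift}
Let $\CC\in\{\WL,\SNE\}$. For every $x\in\ov{\DOM}\setminus\ov{\CC}$ there is some $G$ such that $x\oplus G\in\ov{\CC^+}\setminus\ov{\CC}$.
\end{proposition}

\begin{proof}
Let $\J=\I[x]$, let $f\in\J$ dominate $\I$, and let $K=\{u\in\baire:u\le f\}$. We define when a number $a$ \emph{serves} a function $u$ at $n$, and a \emph{capacity} $\kappa(n)$.
\begin{itemize}
\item If $\CC=\WL$, then $a$ serves $u$ at $n$ if it is the canonical index of a set of size at most $2^n$ containing $u(n)$. We let $\kappa(n)=2^n$.
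\item If $\CC=\SNE$, we identify numbers with binary strings. Then $a$ serves $u$ at $n$ if for some $i\le|a|$, the string $u(n+i)$ occurs at $i$ in~$a$. We let $\kappa(n)=\infty$.
\end{itemize}
This relation is uniformly computable from $u$, and does not depend on $u\upto n$. Any finitely many functions $u_1,\dots,u_l$ with $l\le\kappa(n)$ are served at $n$ by a single~$a$. This is clear in the first case. In the second, take $a=a_l$, where $a_0$ is empty and $a_k=a_{k-1}\cat u_k(n+|a_{k-1}|)$.

For $\sigma\in\omega^{<\omega}$ and $\bar u\in K^l$, let $Q_{\sigma,\bar u}$ be the tree of all $\tau$ comparable with $\sigma$ such that $\tau(n)$ serves every entry of $\bar u$ at $n$, whenever $|\sigma|\le n<|\tau|$. The trees $Q_{\sigma,\bar u}$ with $1\le l\le\kappa(|\sigma|)$ form a base~$\QQ$. Let $G$ be generic for $\QQ$ over~$\J$. We will use twice the following observation: if $l\le\kappa(|\sigma|)$ and $\sigma'$ is a child of $\sigma$ in $Q_{\sigma,\bar u}$, then
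\begin{equation}\label{eq:room}
Q_{\sigma',\bar u}\subseteq Q_{\sigma,\bar u}\quad\text{and}\quad 2l\le\kappa(|\sigma'|).
\end{equation}

\smallskip

We first show that $x\oplus G\in\ov{\CC^+}$. Let $u\in K\cap\I$, and let $R_m$ be the tree of $\tau$ such that $\tau(n)$ serves $u$ at $n$ whenever $m\le n<|\tau|$. Given $Q_{\sigma,\bar u}\in\QQ$, by \eqref{eq:room} we may pass to a child $\sigma'$ and append $u$ to~$\bar u$. So $Q_{\sigma,\bar u}\cap R_{|\sigma|+1}$ is positive. By Lemma~\ref{lem:generic}(3), $G(n)$ serves $u$ at $n$ for almost all~$n$. Every function in $\I$ has a finite variant in $K$, so the same holds for all $u\in\I$.

If $\CC=\WL$, this says that $G$ traces every function in $\I$ almost everywhere, so $x\oplus G\in\ov{\SNE}$. If $\CC=\SNE$, let $N\in\I$ be a nowhere dense tree with exit function $u\in\I$. Suppose that $G(n)$ serves $u$ at $n$ for all $n\ge m$. For such $n$, an occurrence of $G(n)$ at $n$ includes an occurrence of $u(n+i)$ at $n+i$ for some $i$, so $N\subseteq N_u\subseteq N_{G,m}$. Thus the trees $N_{G,m}$ form an $\SME$-cover.

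\smallskip

Now suppose that $x\oplus G\in\ov{\CC}$, and take the sets $A_j[Q]$ from Proposition~\ref{prop:read}. For all $j$, $\sigma$ and $l\ge1$ with $2l\le\kappa(|\sigma|)$, let
\[
V_{j,\sigma,l}=\bigcup_{\bar u\in K^l}A_j[Q_{\sigma,\bar u}].
\]
By \eqref{eq:room}, every target is contained in one of these sets. The relation ``$(n,k)\in A_j[Q_{\sigma,\bar u}]$'' is $\Pi^0_1$ relative to an element of $\J$, and $K^l$ is effectively compact relative to~$f$. So the sets $V_{j,\sigma,l}$ are uniformly co-c.e.\ relative to an element of~$\J$.

They are also small. Otherwise, some section $V_{j,\sigma,l}(n)$ has $b(n)+1$ distinct elements. Choose a witnessing tuple for each, and let $\bar v$ be the concatenation of these tuples. Its length $(b(n)+1)l$ is at most $\kappa(|\sigma|)$, since $b(n)=1$ in the first case and $\kappa=\infty$ in the second. So $Q_{\sigma,\bar v}\in\QQ$. This tree is contained in each of the witnessing trees, so the $n$th section of $A_j[Q_{\sigma,\bar v}]$ contains all $b(n)+1$ elements, which is impossible.

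Lemma~\ref{lem:trim}(2) now gives $x\in\ov{\CC}$, a contradiction.
\end{proof}

This proves (2)$\Rightarrow$(1) in Theorem~\ref{thm:main}; for $\CC=\SME$ the two statements are identical. The converse follows from~\eqref{eq:chain}.

\section{Interlude: when domination suffices}\label{sec:collapse}

The first lemma is the listing argument of \cite{Jockusch,MOS}, stated for singletons.

\begin{lemma}\label{lem:list}
Let $(S_i)$ be an $X$-computable sequence of trees, where $S_i$ has a unique path $\mu_i$, and let $\K$ be the ideal generated by $X$ and the~$\mu_i$. If $f$ dominates $\K$, then $f\oplus X$ computes a weak list of~$\K$.
\end{lemma}

\begin{proof}
By taking finite products of the trees, we may assume that each element of $\K$ is computable from some $\mu_i\oplus X$. Let $S_{i,c}$ be the subtree of $S_i$ consisting of the strings bounded by $f+c$. To compute $\nu_{i,c}(m)$, search for a level beyond $m$ on which all strings of $S_{i,c}$ have the same value at~$m$. Output this value, or $0$ if the level is empty. The tree is finitely branching and has at most one path, so the search halts by K\"onig's lemma. For large $c$ we have $\nu_{i,c}=\mu_i$.

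For each $e$, $i$ and $c$, list the function whose value at $m$ is $\Phi_e(\nu_{i,c}\oplus X,m)$ if this halts within $f(m)+c$ steps, and is $0$ otherwise. If $\Phi_e(\mu_i\oplus X)$ is total then its running time is in $\K$, so it appears on the list.
\end{proof}

Recall that for $\alpha<\omega_1^X$, the set $X^{(\alpha)}$ is a $\Pi^0_2(X)$ singleton, uniformly in a notation for $\alpha$ \cite[Ch.~II]{Sacks}. By recording least witnesses, a $\Pi^0_2(X)$ singleton is uniformly turned into the unique path of an $X$-computable tree, of the same degree over~$X$. We will use two well-known consequences.
\begin{itemize}
\item[(H1)] If $f$ dominates all $X^{(\alpha)}$-computable functions, then $X^{(\alpha)}\leT f\oplus X$. This follows from Lemma~\ref{lem:list}.
\item[(H2)] If $\lambda<\omega_1^X$ is a limit ordinal and $Y$ computes $X^{(\beta)}$ for all $\beta<\lambda$, then $X^{(\lambda)}\leT Y''$; see \cite{EP}. Indeed, $Y''$ can search for $Y$-indices of the singletons.
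\end{itemize}

The second lemma adapts the argument, due to Miller and Bartoszy\'nski, that relates meagre sets to eventually different functions (see \cite{Miller,BJ}). For its use in computability see also~\cite{SY}.

\begin{lemma}\label{lem:category}
Let $\LL$ be a Turing ideal such that:
\begin{itemize}
\item[(i)] no function in $\I$ dominates $\I\cap\LL$; and
\item[(ii)] no function in $\I$ is eventually different from all functions in~$\LL$.
\end{itemize}
Suppose that $\I[x]$ contains a weak list of $\LL$, and a function $f$ that dominates $\I[y]$ for all $y\in\LL$. Then $x\in\ov{\SME}$.
\end{lemma}

\begin{proof}
Let $N\in\I$ be a nowhere dense tree with exit function $u\in\I$. We first find $y\in\LL\cap\cantor$ in which $u(n)$ occurs at $n$ for infinitely many~$n$.

By (i) there is a nondecreasing $\pi\in\I\cap\LL$ with $|u(n)|\le\pi(n)$ infinitely often. Let $J_n=[n,n+\pi(n)]$. As $\pi$ is nondecreasing, any $J_{n'}$ that meets $J_n$ contains an endpoint of~$J_n$. So $J_n$ meets at most two members of a pairwise disjoint family of such intervals.

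A \emph{$k$-guess} is a list of $2k+1$ pairs $(n,s)$, with $n\ge k$, $s\in 2^{<\omega}$ and $|s|\le\pi(n)$, whose intervals $J_n$ are pairwise disjoint. There is some $h\in\I$ such that each $h(k)$ is a $k$-guess consisting of pairs of the form $(n,u(n))$. By (ii), some $z\in\LL$ agrees with $h$ infinitely often. We define $y$ in steps. At step $k$, if $z(k)$ is a $k$-guess, choose its first pair $(n,s)$ such that $J_n$ is disjoint from the at most $k$ intervals chosen earlier, and write $s$ at position~$n$. All unwritten bits are~$0$. Step $k$ only affects positions $\ge k$, so $y\leT z\oplus\pi$. This $y$ is as required.

Let $t(m)$ be least such that for some $n\ge m$, $u(n)$ occurs at $n$ in $y$ and $n+|u(n)|\le m+t(m)$. Then $t\in\I[y]$, so $t\le f+c$ for some~$c$. Let $v_{y,c}(m)$ be the block of $y$ on the interval $[m,m+f(m)+c]$. An occurrence of $v_{y,c}(m)$ at $m$ includes an occurrence of some $u(n)$ at $n$, so $N\subseteq N_{v_{y,c}}$.

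Hence the trees $N_{v_{y,c}}$ form a cover, where $c<\omega$ and $y$ ranges over the weak list, with values truncated to $\{0,1\}$. This cover is in $\I[x]$.
\end{proof}

\section{Hechler forcing over the hyperarithmetic closure}\label{sec:hyp}

Let $\HH$ be the hyperarithmetic closure of~$\I$. We apply Proposition~\ref{prop:hechler} with $\J=\HH$ and $\D=\baire$. If an operator has small values on \emph{all} functions, then certain trees are well-founded, and so the operator can be analysed inside~$\HH$.

\subsection{Lists and traces}

For lists, the next lemma amounts to the use of $\Sigma^1_1$ separation in~\cite{MOS}.

\begin{lemma}\label{lem:hyptrace}
Let $\CC\in\{\WL,\SNE\}$. If an $\HH$-operator gives a $\CC$-cover along $\baire$, then $\HH\cap\ov{\CC}\ne\emptyset$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be such an operator, with parameter $Y\in\HH$. Each $V_j=\bigcup_g\Gamma_j(g)$ is a directed union of small subsets of $\omega\times\omega$, and so is small. There are uniformly $Y$-computable nonempty trees $S_{j,n,k}$ such that $(n,k)\in V_j$ if and only if $S_{j,n,k}$ is ill-founded.

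Give ill-founded trees rank~$\infty$. The rank of a finite (levelwise) product of trees is the minimum of their ranks. So whenever $|E|=b(n)+1$, the product of the trees $S_{j,n,k}$ for $k\in E$ is well-founded. These products are uniformly $Y$-computable, so some $\alpha<\omega_1^Y$ exceeds all of their ranks. Let
\[
W_j=\{(n,k):S_{j,n,k}\text{ has rank at least }\alpha\}.
\]
Then $V_j\subseteq W_j$, and $W_j$ is small by the choice of~$\alpha$. The cover $(W_j)$ is $\Delta^1_1(Y)$, and its jump computes the sequence of names. Apply Lemma~\ref{lem:covers}.
\end{proof}

\subsection{Nowhere dense trees}

A directed union of nowhere dense trees may be all of $2^{<\omega}$, so the previous proof does not apply to $\SME$. We instead thin out a well-founded tree until its labels are confined to a trace. Rank arguments for Hechler forcing go back to Baumgartner and Dordal~\cite{BD}.

Say that $\I$ \emph{diagonalises} $\HH$ if every $z\in\HH$ differs everywhere from some function in~$\I$. This is equivalent to the hypothesis of Theorem~\ref{thm:hyp}(3). For one direction, compose a function that is DNC relative to $z$ with a computable $e$ satisfying $\Phi_{e(n)}(z,e(n))=z(n)$. For the other, note that $Z'$ computes a total extension of $e\mapsto\Phi_e(Z,e)$.

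\begin{lemma}\label{lem:avoid}
Suppose that $\I$ diagonalises $\HH$. Let $(F_n)\in\HH$ be a sequence of finite sets whose sizes have a computable bound. Then there is some $h\in\I$ with $h(n)\ge n$ and $h(n)\notin F_n$ for all~$n$.
\end{lemma}

\begin{proof}
Add the numbers below $n$ to $F_n$, and let $l_n\ge1$ be a computable bound on the resulting size. Identify $\omega$ with $\omega^{l_n}$. For $i<l_n$ let $z(n,i)$ be the $i$th coordinate of the $i$th element of $F_n$, if there is such an element; let all other values of $z$ be~$0$. Take $h'\in\I$ everywhere different from $z$, and let $h(n)=(h'(n,i))_{i<l_n}$.
\end{proof}

\begin{proposition}\label{prop:hypmeagre}
If $\I$ diagonalises $\HH$, then no $\HH$-operator gives an $\SME$-cover along~$\baire$.
\end{proposition}

\begin{proof}
Let $Y\in\HH$, and let $\Gamma$ be a $Y$-operator all of whose values are nowhere dense trees. We find a target contained in none of them.

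Given $j$ and $g$, we can search, computably in $Y\oplus g$, for an extension of $0^j1$ outside $\Gamma_j(g)$. The search always halts. Say that $\tau$ \emph{decides} $j$ if the search halts within $|\tau|$ steps with $\tau$ in place of~$g$. Let $R_j$ be the tree of strings with no proper initial segment deciding~$j$. The trees $R_j$ are well-founded and uniformly $Y$-computable. The leaves of $R_j$ decide $j$, and every other node has all of its children in~$R_j$. For a leaf $\tau$, let $s_{j,\tau}\succeq 0^j1$ be the string found. Then $s_{j,\tau}\notin\Gamma_j(g)$ for all $g\succ\tau$. By monotonicity,
\begin{equation}\label{eq:leaf}
s_{j,\tau}\notin\Gamma_j(g)\quad\text{whenever } g(i)\le\tau(i)\text{ for all }i<|\tau|.
\end{equation}

By recursion on $R_j$ we define reals $y_{j,\tau}\in\cantor$. For a leaf $\tau$ let $y_{j,\tau}=s_{j,\tau}\cat0^\omega$. Otherwise let $y_{j,\tau}$ be the leftmost real that is the limit of a subsequence of $(y_{j,\tau\cat i})_{i<\omega}$. The whole family is the unique solution of a condition arithmetical in $Y$, so it is computable from some $Z\in\HH$.

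Since $\I$ diagonalises $\HH$, there is some $w\in\I\cap\cantor$ that is not computable from~$Z$. So $w$ differs infinitely often from each $y_{j,\tau}$. For $y$ differing infinitely often from $w$, let
\[
d_n(y)=\min\{k\ge n: y(k)\ne w(k)\}.
\]
This value is determined by a finite initial segment of~$y$. Hence for each non-leaf $\tau\in R_j$ and each $m$, there is some $i\ge m$ such that
\[
d_n(y_{j,\tau\cat i})=d_n(y_{j,\tau})\quad\text{for all }n\le m.
\]
Let $c(j,\tau,m)$ be the least such~$i$.

For finite $E\subset\omega$ we define a node $\tau(j,E)\in R_j$. Let $\tau(j,\emptyset)$ be the root. Suppose that $\tau=\tau(j,E)$, and that $m$ is greater than all elements of~$E$. Let $\tau(j,E\cup\{m\})$ be $\tau$ if $\tau$ is a leaf, and $\tau\cat c(j,\tau,m)$ otherwise. Write $z_{j,E}=y_{j,\tau(j,E)}$. Appending a number $m\ge n$ does not change $d_n$, so
\[
d_n(z_{j,E})=d_n(z_{j,E\cap[0,n)}).
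\]
It follows that
\[
F_n=\{d_n(z_{j,E}): j\le n,\ E\text{ finite}\}
\]
has at most $(n+1)2^n$ elements, and that $(F_n)\leT Y\oplus Z\oplus w$. Let $h\in\I$ be given by Lemma~\ref{lem:avoid}.

Let $v(n)$ be the block of $w$ on $[n,h(n)]$ with its last bit flipped. Then $v\in\I$, and $v(n)$ occurs at $n$ in $y$ exactly when $d_n(y)=h(n)$. Therefore $z_{j,E}\in[N_{v,j}]$ for all $j$ and~$E$. Let
\[
N=\{0^i:i<\omega\}\cup\bigcup_j\{\rho\in N_{v,j}:\rho\succeq 0^j1\}.
\]
This is a nowhere dense tree in~$\I$.

Now fix $j$ and $g$, and choose $m_0<m_1<\cdots$ with $m_i\ge g(i)$. Since $R_j$ is well-founded, $\tau=\tau(j,E)$ is a leaf for some $E=\{m_i:i<k\}$. For $i<|\tau|$ we have $\tau(i)\ge m_i\ge g(i)$, so $s_{j,\tau}\notin\Gamma_j(g)$ by~\eqref{eq:leaf}. On the other hand $0^j1\preceq s_{j,\tau}\prec z_{j,E}$, so $s_{j,\tau}\in N$. Thus $N\nsubseteq\Gamma_j(g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
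Let $\CC$ be $\WL$, $\SNE$ or $\SME$ in cases (1), (2) and (3) respectively. By Lemma~\ref{lem:hyptrace} and Proposition~\ref{prop:hypmeagre}, the hypothesis implies that no $\HH$-operator gives a $\CC$-cover along~$\baire$. Proposition~\ref{prop:hechler} gives a function $f\notin\ov{\CC}$ dominating~$\HH$. In case (3), $f$ is the required witness. In the other two cases Proposition~\ref{prop:lift} gives a witness $f\oplus G$.

For necessity, suppose that $x$ computes a function dominating~$\HH$. By (H1), $\HH\subseteq\I[x]$. So if $\HH$ meets $\ov{\CC}$, then $x\in\ov{\CC}$. This deals with (1) and (2).

Finally, suppose that $\I$ is a jump ideal that does not diagonalise~$\HH$. Some $z\in\HH$ agrees somewhere with each function in~$\I$. As $\I$ is closed under finite changes, $z$ agrees with each of them infinitely often. Also $z\notin\I$, since otherwise $z+1\in\I$. Fix $X\in\I$ and $\alpha<\omega_1^X$ with $z\leT X^{(\alpha)}$, and let $\LL$ be the ideal of $X^{(\alpha)}$-computable functions. Condition (ii) of Lemma~\ref{lem:category} holds because $z\in\LL$.

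For (i), let $\lambda\le\alpha$ be least with $X^{(\lambda)}\notin\I$; it is a limit ordinal. If $g\in\I$ dominated $\I\cap\LL$, then (H1) and (H2) would give $X^{(\lambda)}\leT(g\oplus X)''\in\I$. So (i) holds. Since $\HH$ contains a weak list of $\LL$, and $\I[y]\subseteq\HH$ for all $y\in\LL$, the lemma gives $x\in\ov{\SME}$.
\end{proof}

\section{Hechler forcing over the ideal itself}\label{sec:tame}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Let $\CC$ be $\WL$, $\SNE$ or $\SME$ in cases (1), (2) and (3) respectively.

Suppose that the condition on the right fails for some $X\in\I$, and let $x\in\ov{\DOM}$. The ideal $\K[X]\subseteq\I$ is singleton-generated, so by Lemma~\ref{lem:list}, $\I[x]$ contains a weak list of it. In case (1) this is a weak list of~$\I$. In case (2), read each listed function as a sequence of finite sets, replacing the $n$th set by $\emptyset$ if it has more than $2^n$ elements; this gives an $\SNE$-cover. In case (3), apply Lemma~\ref{lem:category} with $\LL=\K[X]$. Condition (i) holds because for each $g\in\I$, some function in $\K$ dominates $g+1$. In all cases $x\in\ov{\CC}$.

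Suppose that the condition on the right holds. By Theorem~\ref{thm:main}, it suffices to show that no $X$-operator $\Gamma$ with $X\in\I$ gives a cover along~$\I$. Suppose that one does. By monotonicity, every target is contained in some $\Gamma_j(g)$ with $g\in\K$. Such a set is small, and is co-c.e.\ relative to an element of $\K[X]$. Let $h\in\I$ be the function provided for $X$ by the condition.

In cases (1) and (2), apply Lemma~\ref{lem:trim}(1) to such a set containing the graph of $h$, and to a bound for $h$ in~$\K$. We get $h\in\K[X]$, or a trace of $h$ in $\K[X]$, respectively. This contradicts the choice of~$h$.

In case (3) let $v(n)=0^{h(n)}1$, and fix $j$ and $g\in\K$ with $N_v\subseteq\Gamma_j(g)$. The tree $\Gamma_j(g)$ has an exit function $u\in\K[X]$. From $u$ we compute some $y\in\cantor$ with infinitely many ones, in which $u(n)$ occurs at $n$ for infinitely many~$n$. No finite variant of $y$ is a path of $\Gamma_j(g)$. However, the function giving the number of consecutive zeros of $y$ starting at position $n$ is in $\K[X]$, so it differs from $h$ at all $n\ge m$, for some~$m$. For $n<m$, reset $y(n)$ to differ from the first bit of $v(n)$. The result is a path of $N_v$, a contradiction.
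\end{proof}

\subsection{The four patterns}

The following examples complete the proof of Theorem~\ref{thm:main}.

\subsubsection*{No inclusion is strict}
This holds for every singleton-generated ideal, by Lemma~\ref{lem:list}.

\subsubsection*{Only the first inclusion is strict}
Terwijn and Zambella \cite{TZ} showed that there are continuum many computably traceable sets. Relativising, we get $\emptyset=X_0<_{\mathrm T}X_1<_{\mathrm T}\cdots$ such that every $X_{k+1}$-computable function has an $X_k$-computable trace. By induction, every $X_k$-computable function has a computable trace: tracing a trace gives the bound $4^n$, which we reduce to $2^n$ by pairing values, as in Lemma~\ref{lem:covers}. The ideal generated by the $X_k$ is not principal. Apply Theorem~\ref{thm:tame}(1) and (2), with $\K$ the ideal of computable functions.

\subsubsection*{Only the first two inclusions are strict}
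Let $\I$ be generated by the columns $c_0,c_1,\dots$ of a sufficiently Cohen generic real. For any sets $F_n$ with $|F_n|\le 2^n$, the reals $c$ such that $c\upto 2n\in F_n$ for all $n$ form a nowhere dense set. So by the Kuratowski--Ulam theorem, $n\mapsto c_k\upto 2n$ has no trace hyperarithmetic in $\bigoplus_{i<k}c_i$. Hence Theorem~\ref{thm:hyp}(2) applies.

On the other hand, no function in $\I$ is eventually different from all computable functions. Indeed, suppose that a Cohen condition $\sigma$ forces $\Phi$ to be total. For $n=\langle\rho,i\rangle$, let $z(n)$ be the first value $\Phi(\tau,n)$ found with $\tau\succeq\sigma\cat\rho$. Then $z$ is computable, and $\sigma$ forces infinitely many agreements with~$z$. In particular, no function in $\I$ dominates the computable functions. Lemmas~\ref{lem:list} and~\ref{lem:category}, with $\LL$ the computable functions, give $\ov{\SME}=\ov{\DOM}$.

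\subsubsection*{All inclusions are strict}
Let $\I$ be generated by the columns $r_0,r_1,\dots$ of a sufficiently random real. By Fubini's theorem and the Borel--Cantelli lemma, $n\mapsto r_k\upto n$ is eventually different from every function hyperarithmetic in $\bigoplus_{i<k}r_i$. So $\I$ diagonalises $\HH$, and Theorem~\ref{thm:hyp}(3) applies. It applies equally to every ideal between $\I$ and~$\HH$.

\subsection{The insufficiency of closure properties}

\begin{proof}[Proof of Theorem~\ref{thm:no}]
Closure properties are preserved by increasing unions. So for the first statement it suffices to find ideals $\I_0\subseteq\I_1\subseteq\cdots$, over each of which all three inclusions are strict, whose union is the singleton-generated ideal of arithmetical functions.

Fix $n$, and let $X_0=\emptyset^{(2n)}$. We use the hyperimmune-free basis theorem \cite{JS}, whose proof also preserves the double jump. It gives $X_0\leT X_1\leT\cdots$ such that for all~$k$:
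\begin{itemize}
\item $X_{k+1}$ computes a function that is DNC relative to $X_k$;
\item every $X_{k+1}$-computable function is dominated by an $X_k$-computable one;
\item $X_{k+1}''\equiv_{\mathrm T}X_k''$.
\end{itemize}
Let $\I_n$ be the ideal generated by the~$X_k$. Its elements are computable from $\emptyset^{(2n+2)}$, so $\I_n\subseteq\I_{n+1}$ and the union is as required. By the first property, $X_{k+1}$ computes a function eventually different from all $X_k$-computable functions (see \cite[Thm.~5.1]{KMS}). Theorem~\ref{thm:tame}(3), with $\K$ the ideal generated by $X_0$, shows that the last inclusion is strict over~$\I_n$. By Theorem~\ref{thm:main}, so are the others.

\smallskip

For the second statement, let $L$ be a linear ordering of $\omega$, and let $L\cdot\omega$ consist of $\omega$ successive copies of~$L$. A \emph{hierarchy for $L$} is a family $(X_a)_{a\in L\cdot\omega}$ such that for all $a$,
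\[
X_a=(L\oplus H_a)',\quad\text{where } H_a=\{(a',m):a'<a,\ m\in X_{a'}\}.
\]
Every hierarchy generates a jump ideal.

If $L$ is a well-ordering then there is a unique hierarchy, and the sets $H_a$ are uniformly $\Pi^0_2(L)$ singletons. The ideal is singleton-generated, so no inclusion is strict.

If $L$ is ill-founded, then the ideal generated by any hierarchy for $L$ is closed under hyperarithmetic reducibility. To see this, fix $X=X_a$, and take a descending sequence $a_0>a_1>\cdots$ in a later copy of~$L$. Each $X_{a_i}$ computes both $X$ and $X_{a_{i+1}}'$. By induction on $\beta<\omega_1^X$, using (H2) at limits, every $X_{a_i}$ computes $X^{(\beta)}$. So all three inclusions are strict, by Theorem~\ref{thm:hyp}.

Suppose that a Borel property of generating sequences were equivalent, for jump ideals, to the strictness of one of the inclusions. Then $L$ would be a well-ordering if and only if some hierarchy for $L$ fails this property. The set of well-orderings of $\omega$ would then be analytic, which it is not.
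\end{proof}

\end{document}
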